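# Arbitrary transfer of quantum amplitude by barrier modulation in optimal logarithmic time: analytical study in a SQUID model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a SQUID with one degree of freedom, whose only control is a bounded modulation of the barrier between its two flux states. We prove that any prescribed fraction of the amplitude can be transferred between these states in a time at most $11(\beta-1)^{-1/2}\ln(1/h)$, with error and residual excitation that vanish as $h\to0$. Here $h$ is the dimensionless Planck constant and $\beta>1$ is the screening parameter. No pulse that creates a superposition is faster by more than a constant factor. The pulse shapes the wave packet as it travels around the separatrix, and then uses the barrier top as a beam splitter.

## I. Introduction

A high barrier protects the flux states of a SQUID, but also makes it hard to write superpositions of them. Crogan, Khlebnikov and Sadiek [1] proposed to lower the barrier temporarily. Integrating the Schrödinger equation numerically for Gaussian pulses, they found nearly clean transfers in tens of picoseconds. Their fidelity factor $F$, the ratio of the well depth to the energy deposited, was about 30 for a pulse parameter of 38 ps and about 100 for 267 ps.

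Gates of this type have since been demonstrated [2]. Numerical optimization for particular devices [3,4] has reached infidelities of $3\times10^{-6}$ [4], and optimal control has been applied to related double wells [5]. These results do not determine how the shortest writing time grows as the flux states become more macroscopic, that is, as $h\to0$. An adiabatic pulse has to pass through a quartic well, whose frequency scales as $h^{1/3}$, so its duration is expected to grow at least as $h^{-1/3}$.

Unstable motion is much faster. It delocalizes a packet in logarithmic time, as used in ref. [6], but does not by itself leave the packet in the ground states of the wells. The closest rigorous result we know of concerns $N$ spins. Improving on a protocol of Yin [7], Shou et al. [8] obtained GHZ encoding with fidelity $1-o(1)$ in the optimal time $O(\ln N/N)$. Their protocol uses two registers, switchable pair couplings and unbounded local fields, none of which is available in the model of ref. [1].

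The aim of this work is to find the order of the shortest writing time in that model. Our main result is that it is exactly $\ln(1/h)$, for every rotation angle that creates a superposition. The coefficient in the upper bound is explicit and does not depend on the angle or on the accuracy required. The result is asymptotic: it does not supply a pulse for the parameter values of ref. [1], except for a complete transfer.

The lower bound is an Ehrenfest-time argument of a familiar kind (compare refs. [9,10]). The new part is the matching construction. Its key step is that a weak exponential pulse, applied during one trip around the separatrix, imprints a *linear* phase on the packet. In Sect. III we state the theorem and analyze the elementary operations. In Sect. IV we assemble them.

## II. The model

We use the model of ref. [1] at a bias of half a flux quantum. Measure the flux $x$ from the symmetry point in units of $\Phi_0/2\pi$, energy in units of $E_L/2\pi^2$, and time in units of the inverse $LC$ angular frequency. Then

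$$ih\,\partial_t\psi=H_{u(t)}\psi,\qquad H_u=\tfrac12p^2+V_u(x),\qquad V_u=\tfrac12x^2+u(\cos x-1),\tag{1}$$

where $p=-ih\partial_x$, $h=4\pi\sqrt{E_C/E_L}$ and $u=2\pi^2E_J/E_L$. The idle value is $u=\beta>1$. A *pulse* is a measurable function $u:[0,T]\to[0,\beta]$, so the barrier is only ever lowered. In ref. [1], $\beta=2.33$, $h=0.047$, and the time unit is 4.98 ps.

The potential $V_\beta$ has two nondegenerate global minima $\pm x_0$. Let $\psi_\pm$ be the real even and odd states of the ground doublet, and put $\psi_{R,L}=(\psi_+\pm\psi_-)/\sqrt2$. As $h\to0$, the doublet energies tend to $V_\beta(x_0)$, and $\psi_{R,L}$ differ by $o(1)$ in norm from the harmonic ground states of the two wells [11].

The propagator $U$ of any pulse commutes with the parity operator $P$. The target gate is $e^{i\theta P}$, and the error is

$$\mathcal E(U,\theta)=\min_\chi\big\|U\psi_R-e^{i\chi}(\cos\theta\,\psi_R+i\sin\theta\,\psi_L)\big\|.\tag{2}$$

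By parity, the error on any state of the doublet is at most $\sqrt2\,\mathcal E$. As in ref. [1], $F=|E_g|/\Delta E$, where $E_g$ is the ground energy measured from the barrier top and $\Delta E$ is the energy gained.

We write $\psi\simeq\psi'$ if two states agree up to a constant phase and an error $o(1)$ in norm as $h\to0$. We write $a\asymp a'$ if $a/a'$ stays between two positive constants. Errors are estimated by Duhamel's formula: an approximate solution with residual $\mathcal R(t)$ in eq. (1) is within $h^{-1}\int\|\mathcal R\|\,dt$ of the exact solution.

## III. Analytical results

**Theorem.** Fix $\beta>1$ and put $\Lambda=\max(1,\sqrt{\beta-1})$.

(a) For every $\epsilon\in(0,1)$ there is $h_0>0$ such that, for all $h<h_0$ and all $\theta$, some piecewise smooth pulse has

$$\mathcal E\le\epsilon,\qquad F\ge\frac{c_\beta}{\epsilon},\qquad T\le\frac{11}{\sqrt{\beta-1}}\,\ln\frac1h .\tag{3}$$

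The constant $c_\beta>0$ depends only on $\beta$.

(b) If $\epsilon<\min(|\cos\theta|,|\sin\theta|)$, then for small $h$ every pulse with $\mathcal E\le\epsilon$ has

$$T\ge\frac1{2\Lambda}\ln\frac1h-C(\beta,\theta,\epsilon).\tag{4}$$

This remains true if an arbitrary time-dependent flux bias is allowed as well.

(c) For every $h$, the pulse $u=0$ of duration $\pi$ gives $\mathcal E(U,\pi/2)=0$ and deposits no energy.

For $\beta\ge2$, which includes the value in ref. [1], the coefficients in (3) and (4) differ by a factor of 22.

Part (c) is elementary, and is the limiting case of the deep-well pulses of ref. [2]. At $u=0$ the system is a harmonic oscillator, whose half-period propagator is $-iP$. For the device of ref. [1], this is an ideal complete transfer in 15.6 ps.

To prove (b), put $\tilde x=x-\langle x\rangle$, $\tilde p=p-\langle p\rangle$ and $\mathcal V=\Lambda^2\langle\tilde x^2\rangle+\langle\tilde p^2\rangle$. Equation (1) gives

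$$\dot{\mathcal V}=2\,\mathrm{Re}\big\langle\tilde p\psi,\,[\Lambda^2\tilde x-V_u'(x)+V_u'(\langle x\rangle)]\psi\big\rangle .$$

A bias adds a linear term to $V_u$ and drops out. Since $|\Lambda^2-V_u''|\le\Lambda^2-1+\beta\le2\Lambda^2$, we obtain

$$\dot{\mathcal V}\le4\Lambda^2\|\tilde p\psi\|\,\|\tilde x\psi\|\le2\Lambda\mathcal V .$$

Start from the harmonic ground state of the right well, for which $\mathcal V(0)=O(h)$. The final state has norm at least $|\cos\theta|-\epsilon-o(1)$ on $x>x_0/2$, and at least $|\sin\theta|-\epsilon-o(1)$ on $x<-x_0/2$. Hence $\mathcal V(T)$ is bounded below by a positive constant, and (4) follows.

The rest of the paper proves (a). Fix a working value $b\in(1,\beta)$, and put

$$\lambda=\sqrt{b-1},\qquad \mathcal L=\lambda^{-1}\ln(1/h).$$

We take $b$ so close to $\beta$ that $V_b(x_0)<0$ and $10.6/\lambda<11/\sqrt{\beta-1}$.

### A. Bringing the packet close to the barrier top

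Let $z(t)=(z_1,z_2)$ be a classical trajectory, and let $M(t)$ be a matrix solution of the linearized equations with $\det M=1$. Put $(Q,\dot Q)^T=M(1,i)^T$. The Gaussian

$$G_{z,M}=(\pi h)^{-1/4}|Q|^{-1/2}\exp\frac ih\Big[z_2(x-z_1)+\frac{\dot Q}{2Q}(x-z_1)^2\Big]$$

solves eq. (1), up to a phase, if the potential is replaced by its quadratic Taylor polynomial at $z_1(t)$ [12]. Since $|V_u'''(x)|\le\beta|x|$ and $|V_u''''|\le\beta$, its error is at most

$$C\int\big(\sqrt h\,|z|\,\|M\|^3+h\|M\|^4\big)\,dt .\tag{5}$$

At $u=0$ the classical flow is a clockwise rotation of the phase plane, and there is no error.

At $u=b$ we use Moser's normal form [13]. Near the saddle there are analytic canonical coordinates $(\xi,\eta)$ in which $H_b=\mathcal N(\xi\eta)$, with $\mathcal N'(0)=\lambda$. The flow takes $(\xi,\eta)$ to $(\xi e^{\mu t},\eta e^{-\mu t})$, where $\mu=\mathcal N'(\xi\eta)$. Its derivative is

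$$\begin{pmatrix}e^{\mu t}&0\\0&e^{-\mu t}\end{pmatrix}\begin{pmatrix}1+\mathcal N''t\,\xi\eta&\mathcal N''t\,\xi^2\\-\mathcal N''t\,\eta^2&1-\mathcal N''t\,\xi\eta\end{pmatrix}.\tag{6}$$

The stable manifold is $\xi=0$. Let $r_0$ be a small fixed radius inside this chart.

**Lemma 1.** Let $0<\gamma\le\frac12$. Suppose that $\|M\|=O(1)$, $|z|\le r_0$ and $|z|\asymp h^{1/2-\gamma}$. Then a pulse with values in $\{0,b\}$, of duration $\frac12(1-\gamma)\mathcal L+O(1)$, takes $G_{z,M}$ to a state $\simeq G_{z',M'}$ with $\|M'\|=O(1)$ and $|z'|\asymp h^{1/2-2\gamma/3}$.

*Proof.* The separatrix is $p=\pm\lambda x\,[1-bx^2/24\lambda^2+\dots]$. Its unstable point $(x,p)$ is taken to its stable point $(x,-p)$ by rotation through

$$2\arctan(p/x)=\alpha_0+\delta_0(\xi),\qquad \alpha_0=2\arctan\lambda,\qquad\delta_0=-k\xi^2+O(\xi^3),\quad k>0 .$$

For small $\delta$, the points sent to the stable manifold by rotation through $\alpha_0+\delta$ form an analytic graph $\eta=Y(\xi,\delta)$. The function $Y$ vanishes at $\xi=0$ and at $\delta=\delta_0(\xi)$. Therefore

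$$Y=\xi\,[\delta-\delta_0(\xi)]\,Y_1(\xi,\delta),$$

with $Y_1$ analytic. Also $Y_0\equiv Y_1(0,0)\ne0$, because the tangent of the graph at the origin turns at a nonzero rate with $\delta$.

Put $r=h^{1/2-2\gamma/3}$, so that $r\ll|z|$. First rotate the center to a point $(r,\eta_1)$ with $|\eta_1|\asymp|z|$. Both signs of $\eta_1$ are available; choose the sign opposite to that of $Y_0$. Define

$$\rho=|r\eta_1|^{1/4},\qquad N=\rho/r\asymp h^{-(1-\gamma)/4}.$$

Note that $\rho=O(h^{1/24})$.

Next evolve at $u=b$ until $\xi=\rho y$, where $y\asymp1$ is to be chosen. This takes a time $t=\lambda^{-1}\ln N+O(1)$ and ends at $\eta=-\mathrm{sgn}(Y_0)\rho^3/y$. By (6), the image of $\partial_\xi$ has length $O(N)$ and slope $O(t\rho^6)$. The image of $\partial_\eta$ has length $O(1/N)$, since $tr^2N=t\rho^2/N$.

Now rotate through $\alpha_0+\rho^2d$. We require the center to land on the stable manifold and the long vector to become tangent to it. That is, $Y$ must equal $\eta$, and $\partial_\xi Y$ must equal the slope. After division by $Y_0\rho^3$ and $Y_0\rho^2$, respectively, these conditions read

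$$y(d+ky^2)=-\frac1{|Y_0|\,y}+o(1),\qquad d+3ky^2=o(1).$$

The remainders are continuous in $(y,d)$ and locally uniformly small. The limiting system has the nondegenerate solution $y=(2k|Y_0|)^{-1/4}$, $d=-3ky^2$. By Brouwer degree, the exact system has a solution near it for small $h$.

The center is now $(0,\eta_2)$ with $|\eta_2|\asymp\rho$, and the two vectors are $(0,O(N))$ and $O(1/N)$. Evolve at $u=b$ for a further time $\lambda^{-1}\ln N$. By (6), both vectors become $O(1)$, while $|z'|\asymp\rho/N=r$.

Throughout the pulse,

$$\|M\|\le CN,\qquad |z|\,\|M\|^3\le C(|\eta_1|N^2+\rho N^3)\le C'|\eta_1|/r^2 .$$

So the error (5) is $O(h^{\gamma/3}\mathcal L)$. The duration is $2\lambda^{-1}\ln N+O(1)$, as claimed. ∎

To apply the lemma to $\psi_R$, rotate its center $(x_0,0)$. During the first quarter turn, $H_b$ changes from $V_b(x_0)<0$ to $x_0^2/2>0$, so the center meets the incoming separatrix. From there, evolve at $u=b$ until $|z|=r_0$. This takes a fixed time and leaves $M$ bounded.

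Eight applications of Lemma 1, starting from $\gamma=\frac12$, then give a state $\simeq G_{z,M}$ with

$$\|M\|=O(1),\qquad|z|\asymp h^{1/2-c},\qquad c=\tfrac12(\tfrac23)^8<\tfrac1{50}.\tag{7}$$

The time used is

$$\sum_{j=0}^7\tfrac12\big[1-\tfrac12(\tfrac23)^j\big]\mathcal L+O(1)<3.28\,\mathcal L+O(1).$$

The packet is still $h^{-c}$ widths away from its mirror image, and no bounded number of such steps makes this distance finite. Section III C removes it in a single step.

### B. Passage over the barrier top

Define outgoing and incoming packets with profile $f$ and length $\ell$ by

$$\mathrm{Out}_\ell f=\ell^{-1/2}f(x/\ell)\,e^{i\lambda x^2/2h},\qquad\mathrm{In}_\ell f=\ell^{-1/2}f(x/\ell)\,e^{-i\lambda x^2/2h}.$$

Let $\mathcal Ff(k)=(2\pi)^{-1/2}\int e^{-ikq}f(q)\,dq$.

**Lemma 2.** Let $\sinh\lambda t=\lambda\ell_0\ell_1/h$ and $\omega_j=\lambda\ell_j^2(\coth\lambda t-1)/2h$. For a Schwartz function $f$,

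$$\Big\|e^{-iH_bt/h}\,\mathrm{In}_{\ell_0}f-e^{-i\pi/4}\,\mathrm{Out}_{\ell_1}\big[e^{i\omega_1q^2}\mathcal F(e^{i\omega_0q^2}f)\big]\Big\|\le\frac{Ct(\ell_0+\ell_1)^4}{h}\sum_{j+k\le4}\|q^jf^{(k)}\| .$$

*Proof.* The inverted oscillator $(p^2-\lambda^2x^2)/2$ has the propagator

$$\Big(\frac\lambda{2\pi ih\sinh\lambda t}\Big)^{1/2}\exp\frac{i\lambda[(x^2+x'^2)\cosh\lambda t-2xx']}{2h\sinh\lambda t}.$$

Applied to $\mathrm{In}_{\ell_0}f$, it gives the second term on the left exactly. The neglected potential is at most $bx^4/24$ in magnitude.

For the inverted oscillator, the Heisenberg operator is $x(t')=e^{-\lambda t'}x+\lambda^{-1}\sinh(\lambda t')(p+\lambda x)$. On the profile $f$, the operators $x$ and $p+\lambda x$ act as $\ell_0q$ and $-i(h/\ell_0)\partial_q$. For $t'\le t$, the coefficients of $q$ and $-i\partial_q$ in $x(t')$ are therefore at most $\ell_0$ and $\ell_1$. Duhamel's formula gives the bound. ∎

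When $\ell_0\ell_1\gg h$, we have $\omega_0\sim h/4\lambda\ell_1^2$ and $\omega_1\sim h/4\lambda\ell_0^2$.

From now on, $\ell=h^{1/3}$, and an omitted subscript on In or Out means $\ell$. Take $\ell_0=\ell$ and $\ell_1=\ell/K$, with $K>0$ fixed. The chirps $\omega_j$ and the error then tend to zero. By density, for every fixed $f\in L^2(\mathbb R)$,

$$\mathrm{In}\,f\ \longmapsto\ \simeq\mathrm{Out}\,(D_K\mathcal Ff)\qquad\text{in time }\tfrac13\mathcal L+O(1),\tag{8}$$

where $D_Kf(k)=K^{1/2}f(Kk)$.

### C. Passage around the separatrix

For a profile supported in $q>0$, let $\mathcal If(q)=q^{-1}f(1/q)$. This is a unitary involution. Call $\Phi(q)$ a *mask* if it is a real polynomial in $\ln q$.

**Lemma 3.** Fix $f\in C_c^\infty(0,\infty)$ and a mask $\Phi$. Uniformly for real $\kappa=O(h^{-c})$, there is a pulse of duration $\frac23\mathcal L+O(1)$ under which

$$\mathrm{Out}\,(e^{i\kappa q}f)\ \longmapsto\ \simeq\mathrm{In}\,\big(\mathcal I(e^{i\Phi}f)\big).\tag{9}$$

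The pulse satisfies $\sup|u-b|\to0$ and $\int|u-b|\,dt\to0$. For $\kappa=0$, the statement extends by density to every $f\in L^2(0,\infty)$.

*Proof.* Write $V=V_b$. Its first positive zero $x_*$ is simple, because $(1-\cos x)/x^2$ decreases strictly to zero on $(0,2\pi)$. Let $X(s)$ be the separatrix trajectory with $X(0)=x_*$. It is even in $s$, and

$$X(s)=c_*e^{-\lambda|s|}\big[1+O(e^{-2\lambda|s|})\big].$$

The function $J(s)=1-\cos X(s)$ is positive. It is $O(e^{-2\lambda|s|})$, as is each of its derivatives.

*The pulse.* Let time run over $[-t_*,t_*]$, where $c_*e^{-\lambda t_*}=\ell$. Take

$$u=b+hw(t),\qquad w(t)=-\frac\kappa{J_1}e^{-\lambda t}+w_0(t),\qquad J_1=\int_{\mathbb R}e^{-\lambda s}J(s)\,ds .\tag{10}$$

The integral $J_1$ converges because $J$ decays at the rate $2\lambda$. Choose the polynomial $w_0$ so that

$$\int_{\mathbb R}w_0(t)J(\sigma+t)\,dt=\Phi(e^{\lambda\sigma}).$$

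This is possible because $\int J>0$, so the left side acts on polynomials by a triangular matrix with nonzero diagonal.

Put $\bar\kappa=1+|\kappa|$ and $q=e^{\lambda\sigma}$. Uniformly for bounded $\sigma$,

$$\int_{-t_*}^{t_*}w(t)J(\sigma+t)\,dt=-\kappa q+\Phi(q)+O(\bar\kappa\ell).\tag{11}$$

This is a Melnikov-type integral [14]. Both $\sup|hw|$ and $\int|hw|\,dt$ are $O(h\bar\kappa/\ell)$, so the pulse is admissible. It remains to show that (11) is the phase acquired by the quantum state.

*A reference wave.* We use Langer's uniform approximation [15]. Define $\zeta(x)$ by $\zeta\zeta'^2=2V$, with $\zeta(x_*)=0$ and $\zeta'>0$. It is smooth on $(0,x_*+d]$ for some $d>0$. Put

$$\varphi=2\sqrt\pi\,h^{-1/6}\zeta'^{-1/2}\mathrm{Ai}(h^{-2/3}\zeta).$$

Airy's equation gives, exactly,

$$(\tfrac12p^2+\tilde V)\varphi=0,\qquad\tilde V=V+\tfrac12h^2n,\qquad n=\zeta'^{1/2}(\zeta'^{-1/2})''.$$

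Near $x=0$, $\zeta'$ is $x$ times a smooth positive function. Hence $n=O(x^{-2})$ and $n'=O(x^{-3})$.

Let $v=\sqrt{-2V}$ and $S(x)=\pi h/4-\int_x^{x_*}v\,dx'$. The standard Airy asymptotics give three facts.

1. On $\sqrt h\le x<x_*$, we have $|\varphi|\le Cv^{-1/2}$ and $|p\varphi|\le Cx^{1/2}$.
2. On $[x_*,x_*+d]$, both $\varphi$ and $p\varphi$ have $L^2$ norm $O(h^{1/6})$.
3. For $x\asymp\ell$, we have $\tfrac12(\varphi\pm v^{-1}p\varphi)=v^{-1/2}\big[e^{\pm iS/h}+O(h/x^2)\big]$.

*Packets on the separatrix.* Any $a\in C_c^\infty(\mathbb R)$ can be split into even and odd parts as

$$a(s)=A(X(s))+B(X(s))\,\dot X(s).$$

For $j\le2$ and $0<x\le x_*$,

$$|A^{(j)}|\le Cx^{-j}\|a\|_{C^5},\qquad|B^{(j)}|\le Cx^{-j-1}\|a\|_{C^5}.\tag{12}$$

Away from $x_*$, this follows from $|ds/dx|=1/v$. Near $x_*$, $s^2$ is a smooth coordinate, and a $C^4$ even function of $s$ is a $C^2$ function of $s^2$. We apply this to the even part of $a$ and to its odd part divided by $\dot X$.

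Extend $A$ and $B$ beyond $x_*$ by their second-order Taylor polynomials, multiplied by a fixed cutoff that equals 1 near $x_*$ and vanishes near $x_*+d$. Define the linear map

$$\mathcal Ka=A\varphi+B\,p\varphi ,$$

extended by zero to the whole line. With $\tilde H=\frac12p^2+\tilde V$, we have $p^2\varphi=-2\tilde V\varphi$ and $\tilde Hp\varphi=ih\tilde V'\varphi$. Therefore

$$\tilde H\mathcal Ka=-ih\big[A'p\varphi-(2\tilde VB'+\tilde V'B)\varphi\big]-\tfrac12h^2\big(A''\varphi+B''p\varphi\big).\tag{13}$$

Classically, $\partial_sa=A'\dot X-(2VB'+V'B)$. So for $x\le x_*$, the square bracket in (13) equals $\mathcal K\partial_sa$ up to the terms containing $n$.

Suppose that $A$ and $B$ vanish for $x<\ell/C$. Fact 1 and (12) give, on $x<x_*$,

$$|H_b\mathcal Ka+ih\mathcal K\partial_sa|\le C(h^2x^{-2}+h^3x^{-4})\,v^{-1/2}\|a\|_{C^5}.\tag{14}$$

The $L^2$ norm of the right side over the support is $O(h^2\ell^{-2}\|a\|_{C^5})$. On the same region, $(1-\cos x)\mathcal Ka=\mathcal K(Ja)$ exactly.

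*Transport.* With $\sigma=s-t$ and $q=e^{\lambda\sigma}$, define

$$a(t,s)=\sqrt{\lambda q}\;e^{i\kappa q}f(q)\,\exp\Big[i\int_{-t_*}^tw(t')J(\sigma+t')\,dt'\Big].$$

It solves $(\partial_t+\partial_s)a=iwJa$, and its support has bounded $\sigma$. Hence $A$ and $B$ vanish for $x<\ell/C$ at all times. Since $|w(t)|e^{-2\lambda|t|}\le C\bar\kappa e^{-\lambda|t|}$, we also have

$$\|a\|_{C^5}\le C\bar\kappa^5,\qquad\|\partial_ta\|_{C^5}\le C\bar\kappa^6 .$$

Insert $\mathcal Ka(t)$ into eq. (1). On $x<x_*$, the transport equation cancels everything except (14).

On $x>x_*$, the ansatz vanishes unless $0\in\operatorname{supp}a(t)$. That happens only for bounded $t$, when $|w|\le C\bar\kappa$. Bounding each term separately by (13) and fact 2 gives a residual $O(h^{7/6}\bar\kappa^6)$ there.

The total error is thus

$$O\big[\mathcal L\,(h^{1/3}\bar\kappa^5+h^{1/6}\bar\kappa^6)\big],$$

which tends to zero because $6c<\frac16$.

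*End points.* At $t=-t_*$, the packet lies on the outgoing branch, at $x=\ell q\,[1+O(\ell^2)]$. At $t=t_*$, it lies on the incoming branch, at $x=(\ell/q)[1+O(\ell^2)]$. In both places,

$$v=\lambda x\,[1+O(\ell^2)],\qquad S=S(0)+\tfrac12\lambda x^2+O(\ell^4).$$

The quantities $\ell^4/h$, $h/\ell^2$ and $\bar\kappa\ell$ all tend to zero. Fact 3 and eq. (11) therefore identify $\mathcal Ka(-t_*)$ and $\mathcal Ka(t_*)$ with the two sides of (9). The duration is $2t_*=\frac23\mathcal L+O(1)$. ∎

## IV. Two mirrored pulses

We now construct a pulse that converts $\psi_R$ into a chosen incoming packet. The barrier top splits this packet, and the same pulse run backwards returns both parts to the ground doublet.

The conversion uses two phase masks separated by a Fourier transform, as in geometrical beam shaping in optics [16].

**Lemma 4.** For any unit vectors $f,g\in L^2(0,\infty)$ and any $\epsilon>0$, there are masks $\Phi_1,\Phi_2$ and a number $K>0$ such that

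$$\|D_K\mathcal F(e^{i\Phi_1}f)-e^{-i\Phi_2}g\|<\epsilon .$$

*Proof.* By density, we may assume that $f$ and $g$ are smooth and nowhere zero on compact intervals $[q_1,q_2]$ and $[k_1,k_2]$ in $(0,\infty)$, and vanish elsewhere. Define a diffeomorphism $k(q)$ between these intervals by

$$\int_{q_1}^q|f|^2=\int_{k_1}^{k(q)}|g|^2 .$$

Let $Z'(q)=k(q)$, so that $Z''>0$. As $K\to\infty$, stationary phase gives

$$D_K\mathcal F(e^{iKZ}f)(k)=e^{i\pi/4}e^{iK[Z(q)-kq]}\,\frac{f(q)}{\sqrt{k'(q)}}\bigg|_{q=q(k)}+o(1)\quad\text{in }L^2,$$

where the leading term is zero outside $[k_1,k_2]$.

To justify the $L^2$ statement, first replace $f$ by a smooth function supported in $(q_1,q_2)$, keeping $Z$ fixed. The convergence is then uniform on $[k_1,k_2]$. The left side and the leading term have equal norms, so the remainder vanishes in $L^2(\mathbb R)$. Both depend isometrically on the function, so density gives the claim for $f$.

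The leading term has modulus $|g(k)|$. It therefore equals $g$ times a phase that is smooth on $[k_1,k_2]$. Fix a large $K$. By the Weierstrass theorem, this phase and $KZ$ can be approximated uniformly by masks on their intervals. ∎

*The profile to be split.* First let $0<\theta<\pi/2$. For a real, smooth, compactly supported function $\hat g(\nu)$ of unit norm, put

$$g(q)=(2\pi)^{-1/2}\int\hat g(\nu)\,q^{-1/2+i\nu}\,d\nu\quad(q>0),\qquad g(q)=0\quad(q<0).$$

The map $\hat g\mapsto g$ is an isometry, being a Fourier transform in $\ln q$. Euler's integral gives, for $k>0$,

$$\mathcal Fg(\pm k)=(2\pi)^{-1/2}\int\hat g(\nu)\,m_\pm(\nu)\,k^{-1/2-i\nu}d\nu,\qquad m_\pm=\frac{\Gamma(\frac12+i\nu)}{\sqrt{2\pi}}\,e^{\pm(\pi\nu/2-i\pi/4)} .$$

These are the known reflection and transmission amplitudes of a parabolic barrier [17]. They satisfy

$$|m_+|^2+|m_-|^2=1,\qquad m_-/m_+=ie^{-\pi\nu}.$$

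Take $\hat g$ supported close to the point where $e^{-\pi\nu}=\tan\theta$. Since $m_\pm$ are continuous and $\hat g$ is real, there is a constant phase $\chi$ with

$$\big\|\mathcal Fg-e^{i\chi}(\cos\theta+i\sin\theta\,P)\,\bar g\big\|<\epsilon .\tag{15}$$

*The first pulse.* Start from the Gaussian (7). Rotate its center so that $z_2+\lambda z_1=R\sqrt h$, where $R$ is a constant to be fixed shortly. Up to a phase, the state is then

$$\mathrm{In}_{\sqrt h}\big[e^{iRq}G_0(q-q_0)\big],\qquad q_0=z_1/\sqrt h=O(h^{-c}).$$

Here $G_0$ is a centered Gaussian. Because $M$ is bounded, it belongs to a compact family that does not depend on $R$ or $h$.

Apply Lemma 2 with $\ell_0=\sqrt h$ and $\ell_1=\ell$, which takes a time $\frac16\mathcal L+O(1)$. The error is $O(\mathcal L\,h^{1/3-4c})$. Dropping $\omega_0$ costs a further $O(h^{1/3-2c})$, and $\omega_1\to1/4\lambda$. The result is

$$\simeq\mathrm{Out}\,(e^{i\kappa q}f_1),\qquad\kappa=-q_0,\qquad f_1(q)=e^{iq^2/4\lambda}(\mathcal FG_0)(q-R).$$

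Fix $R$ so large that $f_1$ has norm less than $\epsilon$ on $q<0$, for every $G_0$ in the family. By compactness, $f_1$ is within $O(\epsilon)$ of one of finitely many unit vectors $f\in C_c^\infty(0,\infty)$. It suffices to treat each of these.

Apply Lemma 4 to the pair $\mathcal If,\ \mathcal Ig$. Masks remain masks under $q\to1/q$. Hence the operations (9), (8) and (9) give, up to constant phases and errors $O(\epsilon)+o(1)$,

$$\mathrm{Out}(e^{i\kappa q}f)\ \longmapsto\ \mathrm{In}(e^{i\Phi_1}\mathcal If)\ \longmapsto\ \mathrm{Out}(e^{-i\Phi_2}\mathcal Ig)\ \longmapsto\ \mathrm{In}\,g .$$

Let $U_1$ be the propagator of the whole sequence so far. It takes $\psi_R$ to $\mathrm{In}\,g$ with the same accuracy.

*The second pulse.* Each $H_u$ commutes with complex conjugation $\mathcal C$. The first pulse run backwards therefore has the propagator $U_2=\mathcal CU_1^{-1}\mathcal C$. Since $\mathcal C\,\mathrm{In}\,g=\mathrm{Out}\,\bar g$, the operator $U_2$ takes $\mathrm{Out}\,\bar g$ to $\psi_R$. By parity, it takes $P\,\mathrm{Out}\,\bar g$ to $\psi_L$, with the same phase.

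Between the two pulses, insert the passage (8) with $K=1$. By (15), the complete sequence takes $\psi_R$ to

$$\cos\theta\,\psi_R+i\sin\theta\,\psi_L ,$$

up to a phase and an error $O(\epsilon)+o(1)$. The implied constant is absolute, since the errors of successive unitary steps add.

Appending the pulse of part (c) shifts $\theta$ by $\pi/2$, and only $\theta$ modulo $\pi$ matters. Finitely many such angles approximate every angle within $\epsilon$. After rescaling $\epsilon$, we obtain $\mathcal E\le\epsilon$ for all $\theta$, with a single threshold $h_0$.

*Duration.* The parameters $R$ and $K$ and the masks depend on $\epsilon$, but they affect the duration only by a term independent of $h$. Therefore

$$T\le\Big[2\big(3.28+\tfrac16+\tfrac23+\tfrac13+\tfrac23\big)+\tfrac13\Big]\mathcal L+O_\epsilon(1)<10.6\,\mathcal L$$

for small $h$. By the choice of $b$, this is the time bound in (3).

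*Residual excitation.* Put $\mathcal H=H_b+2b+1\ge\frac12p^2+1$. We have

$$[\mathcal H,\cos x]=ih\sin x\;p+\tfrac12h^2\cos x .$$

It follows that $\frac d{dt}\|\mathcal H\psi\|\le C|u-b|\,\|\mathcal H\psi\|$.

The complete pulse contains at most 37 intervals with $u=0$, each of length at most $2\pi$. The rest of the pulse contributes $o(1)$ to $\int|u-b|\,dt$. Hence, for any initial state in the doublet, $\|(H_\beta-E_g)\psi(T)\|$ is bounded by a constant depending only on $\beta$.

The component $\psi_\perp$ of $\psi(T)$ outside the doublet has norm at most $\sqrt2\,\epsilon$, and the splitting of the doublet is $o(1)$. Thus

$$\Delta E\le o(1)+\|\psi_\perp\|\,\|(H_\beta-E_g)\psi(T)\|\le C_\beta\,\epsilon$$

for small $h$. Since $|E_g|\to|V_\beta(x_0)|>0$, we obtain $F\ge c_\beta/\epsilon$. This completes the proof of the theorem. ∎

The same time bound holds for every single-qubit gate if a small flux bias is also available. Adding $-hjx$ to $H_\beta$ for a fixed time $t$ gives the two wells the phases $e^{\pm ijx_0t}$. By Duhamel's formula applied to their harmonic ground states, the error is $o(1)$. Two such operations and one rotation $e^{i\theta P}$ generate any gate up to a global phase.

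The pulses can also be made smooth at each fixed $h$, because changing $u$ by $\delta u$ changes the propagator by at most $2\|\delta u\|_{L^1}/h$. This may, however, require fast edges and precise timing.

The theorem concerns the closed system. We have not estimated the threshold $h_0$, and the small exponents in the proof suggest that it lies far below $0.047$. The sharp coefficient of $\ln(1/h)$ also remains open. For $\beta\ge2$, it lies between $1/(2\sqrt{\beta-1})$ and $11/\sqrt{\beta-1}$.
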